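\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\title[A short proof of matrix dispersive estimates]{A short proof of the dispersive estimates for matrix Schr\"odinger operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let
\[
\cH=\begin{bmatrix} -\Delta+\mu-V_1 & -V_2\\ V_2 & \Delta-\mu+V_1\end{bmatrix},\qquad \mu>0,
\]
act on $\R^2$, with real potentials of size $O(\la x\ra^{-\beta})$, $\beta>3$. Under standard spectral assumptions, Erdo\u{g}an and Green proved that $e^{it\cH}P_{ac}$ decays like $|t|^{-1}$ from $L^1$ to $L^\infty$, and like $|t|^{-1}(\log|t|)^{-2}$ with the weight $\log^2(2+|x|)$. We give a short proof of both estimates under the same hypotheses. It needs no threshold expansion of the inverse Birman--Schwinger operator, no long Born series, and no dispersive estimate for a perturbed scalar operator.
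\end{abstract}

\maketitle

\section{Introduction}

In the plane, the free Schr\"odinger propagator is
\begin{equation}\label{free}
e^{-it\Delta}f(x)=\frac{i}{4\pi t}\int_{\R^2}e^{-i|x-y|^2/4t}f(y)\,dy,
\end{equation}
so its norm from $L^1$ to $L^\infty$ is $O(|t|^{-1})$. Schlag \cite{Sc} proved the same bound for $e^{itH}P_{ac}$, where $H=-\Delta+V$, when zero is a regular point of the spectrum and $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>3$. Here $\la x\ra=(1+|x|^2)^{1/2}$. See \cite{Mo} for high energies under weaker conditions on $V$, \cite{EG1} for obstructions at zero energy, and \cite{Scs} for a survey. When zero is regular, the local decay is faster than the free one. Murata \cite{Mu} found the integrable rate $|t|^{-1}(\log|t|)^{-2}$ on weighted $L^2$ spaces, and Erdo\u{g}an and Green \cite{EG2} obtained it from $L^1$ to $L^\infty$ with logarithmic weights.

This paper concerns the matrix operator
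\[
\cH=\cH_0+V=\begin{bmatrix}-\Delta+\mu&0\\0&\Delta-\mu\end{bmatrix}
+\begin{bmatrix}-V_1&-V_2\\V_2&V_1\end{bmatrix},\qquad \mu>0,
\]
with $V_1,V_2$ real. It governs small perturbations of a standing wave of a focusing nonlinear Schr\"odinger equation; see \cite{Cu,ES,Li} for decay estimates in other dimensions. With $\sigma_3=\diag(1,-1)$, the hypotheses of \cite{EG3} are as follows.
\begin{itemize}
\item[A1)] The matrix $-\sigma_3V$ is positive.
\item[A2)] $-\Delta+\mu-V_1+V_2\ge0$.
\item[A3)] $|V_1(x)|+|V_2(x)|\les\la x\ra^{-\beta}$, where $\beta>3$.
\item[A4)] $\cH$ has no eigenvalue in $(-\infty,-\mu)\cup(\mu,\infty)$.
\item[A5)] The thresholds $\pm\mu$ are regular (Definition~\ref{def:regular}).
\end{itemize}
We abbreviate $L^p(\R^2)\times L^p(\R^2)$ to $L^p$. Our aim is a new proof of the following result, which is \cite[Theorem~1.1]{EG3}.

\begin{theorem}[Erdo\u{g}an--Green]\label{thm:main}
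Assume A1)--A5), and let $w(x)=\log^2(2+|x|)$. Then
\begin{align}
\|e^{it\cH}P_{ac}f\|_{L^\infty}&\les\frac1{|t|}\|f\|_{L^1}, && t\ne0,\label{main1}\\
\|w^{-1}e^{it\cH}P_{ac}f\|_{L^\infty}&\les\frac1{|t|\log^2|t|}\|wf\|_{L^1}, && |t|>2.\label{main2}
\end{align}
\end{theorem}

The proof in \cite{EG3} has four parts: low and high energy for each estimate. At low energy it expands the inverse of the Birman--Schwinger operator $M(\lambda)$, and at high energy it uses a Born series. The terms are estimated one by one, and the hardest are referred to lemmas in \cite{Sc,EG2}. Toprak's extension to resonances of the first kind \cite{To} also rests on such expansions, and we know of no other proof. Direct transference from \eqref{free} is not available even in the scalar case, since Cheng, Miao and Yao \cite{CMY} have shown that the wave operators are unbounded on $L^1$ and $L^\infty$ when zero is regular.

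Our argument rests on three observations. First, it is enough to know that $M(\lambda)^{-1}$ is uniformly bounded. The singular part of $M$ is a multiple of $\log\lambda$, which $\lambda\partial_\lambda$ turns into a constant, so the bounds on derivatives of $M^{-1}$ follow without any expansion. Second, the logarithms in the resolvent identity are removed by completing a square; see \eqref{square}. We do this with constant coefficients to get local bounds and the factor $(\log|t|)^{-2}$, and again with variable coefficients to make the bounds uniform in space. Third, the functions of $\lambda$ that remain lie in an algebra on which one oscillatory integral lemma gives the decay at all energies.

Several ingredients are borrowed. The identity \eqref{square} is the one behind Schwinger's variational principle, cf.\ \cite{LS}. The comparison of $\log(\lambda|z-y|)$ with $\log(\lambda\la y\ra)$ is used in \cite{Sc}. The use of a H\"older continuous first derivative to reach $\beta>3$, and the deduction of \eqref{main2} from two kernel bounds, come from \cite{EG2}. Algebras of functions of the spectral parameter were used for decay estimates in \cite{BG,Be}, together with a Wiener theorem that we do not need. Embedded resonances are excluded by Agmon's argument \cite{Ag}, as in \cite{ES}. What we need of all this is proved below. The estimates we quote are the classical asymptotics of Bessel functions and van der Corput's lemma.

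\section{The Spectral Representation}\label{sec:spec}

Let $\cR_0^\pm(\zeta)=(\cH_0-\zeta\mp i0)^{-1}$ and $\cR_V^\pm(\zeta)=(\cH-\zeta\mp i0)^{-1}$. The existence of the second limit is checked in Section~\ref{sec:pert}. As in \cite[Section~2]{EG3}, which follows \cite{ES}, the operator in Theorem~\ref{thm:main} is defined by Stone's formula
\begin{equation}\label{stone}
e^{it\cH}P_{ac}=\frac1{2\pi i}\int_{|\zeta|>\mu}e^{it\zeta}\,[\cR_V^+(\zeta)-\cR_V^-(\zeta)]\,d\zeta .
\end{equation}
The integral is taken weakly, on test functions, and is evaluated by smooth truncation. Interchanging the two components conjugates $\cH$ to $-\cH$. It therefore conjugates the part $\zeta<-\mu$ of \eqref{stone} to the part $\zeta>\mu$ at time $-t$, and we need only study the latter. Put
\[
R_0(\lambda)=\cR_0^+(\mu+\lambda^2)\sigma_3,\qquad R(\lambda)=\cR_V^+(\mu+\lambda^2)\sigma_3,\qquad\lambda>0.
\]
We usually suppress $\lambda$. Thus the kernel $R(x,y)$, for fixed $x\ne y$, is a matrix-valued function of $\lambda$. Conjugates and imaginary parts are taken entrywise. For an operator $B$ this means $\overline Bf=\overline{B\bar f}$ and $\im B=(B-\overline B)/2i$. Since $\cH$ has real coefficients, $\cR_V^-=\overline{\cR_V^+}$.

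Fix a smooth nonincreasing function $\chi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and let $\psi(\lambda)=\chi(\lambda/2)-\chi(\lambda)$. Throughout, $\kappa$ ranges over $2^{\mathbb Z}$, so that $\sum_\kappa\psi(\lambda/\kappa)=1$. Define
\begin{gather*}
I_{t,\kappa}(f)=\int_0^\infty e^{it\lambda^2}\psi(\lambda/\kappa)f(\lambda)\,\lambda\,d\lambda,\\
I_t(f)=\sum_\kappa I_{t,\kappa}(f),\qquad N_t(f)=\sum_\kappa|I_{t,\kappa}(f)|.
\end{gather*}
We will prove two kernel bounds, both under A1)--A5).

\begin{theorem}\label{thm:unif}
For $t\ne0$, we have $N_t(\im R(x,y))\les|t|^{-1}$ uniformly in $x,y$.
\end{theorem}

\begin{theorem}\label{thm:loc}
Let $0<\alpha<\min(\frac12,\frac{\beta-3}2)$. For $|t|>2$,
\[
|I_t(\im R(x,y))|\les\frac{\sqrt{w(x)w(y)}}{|t|\log^2|t|}+\frac{\la x\ra^2\la y\ra^2}{|t|^{1+\alpha/4}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
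By Theorem~\ref{thm:unif} and dominated convergence, the part $\zeta>\mu$ of \eqref{stone} has the kernel $\frac2\pi e^{it\mu}I_t(\im R(x,y))\sigma_3$, which is $O(|t|^{-1})$. This proves \eqref{main1}. For \eqref{main2} we must bound the kernel by a multiple of $w(x)w(y)/(|t|\log^2|t|)$. If $\la x\ra\la y\ra\le|t|^{\alpha/16}$, Theorem~\ref{thm:loc} does so. Otherwise $w(x)w(y)\gtrsim\log^2|t|$, and Theorem~\ref{thm:unif} suffices.
\end{proof}

From now on $\alpha$ is fixed as in Theorem~\ref{thm:loc}, and $\nu=\frac12+\alpha$.

\section{Estimates for the Free Resolvent}

For a function $f$ of $\lambda>0$ with values in a Banach space, let
\[
[f]_\kappa=\|f(\kappa\,\cdot)\|_{C^{1,\alpha}([1/2,2])}.
\]
The $C^{1,\alpha}$ norm is the sum of $\sup|f|$, $\sup|f'|$ and the $\alpha$-H\"older seminorm of $f'$. Uniformly over intervals of length at least one, it is submultiplicative up to a constant, and
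\begin{equation}\label{interp}
\|f\|_{C^{1,\alpha}}\les\|f\|_{C^1}^{1-\alpha}\|f\|_{C^2}^{\alpha}.
\end{equation}
Write $D=\lambda\partial_\lambda$. Then $[f]_\kappa$ is controlled by the suprema of $f$, $Df$ and $D^2f$ on $[\kappa/2,2\kappa]$.

\begin{defin}
For a scalar or matrix-valued function $f$, let
\[
\|f\|_{\cA}=\inf\sum_j\sup_\kappa\,(1+\kappa|\rho_j|)^{1/2}[a_j]_\kappa ,
\]
where the infimum is over all finite decompositions $f=\sum_je^{i\rho_j\lambda}a_j(\lambda)$ with $\rho_j\in\R$.
\end{defin}

This norm dominates $\sup|f|$ and is invariant under conjugation. Since $1+\kappa|\rho+\rho'|\le(1+\kappa|\rho|)(1+\kappa|\rho'|)$, we also have
\begin{equation}\label{alg}
\|f_1f_2\|_\cA\les\|f_1\|_\cA\|f_2\|_\cA.
\end{equation}

With $r=|x-y|$ and $h=\frac i4H_0^{(1)}$, the free kernel is
\[
R_0(x,y)=\diag\Big(h(\lambda r),\ \frac1{2\pi}K_0(\omega r)\Big),\qquad \omega=\sqrt{2\mu+\lambda^2}.
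\]
In particular $\im R_0(x,y)=\frac14J_0(\lambda r)E$, where $E=\diag(1,0)$. We recall the following from \cite[Chapter~9]{AS}. There is a constant $c_0$ with $\im c_0=\frac14$ such that, for $j=0,1,2$ and $\varepsilon(s)=h(s)+\frac1{2\pi}\log s-c_0$,
\begin{equation}\label{hankel}
|D^j\varepsilon(s)|\les s^{3/2}\quad(s\le1),\qquad |D^j(e^{-is}h(s))|\les s^{-1/2}\quad(s\ge1).
\end{equation}
Also, for all $s>0$,
\begin{equation}\label{K0}
|K_0(s)|\les(1+\log^-s)e^{-s/2},\qquad|DK_0(s)|+|D^2K_0(s)|\les e^{-s/2},
\end{equation}
where $\log^-s=\max(0,-\log s)$. Define
\begin{gather*}
\ell(\lambda)=-\frac1{2\pi}\chi(\lambda)\log\lambda,\qquad g=\ell+c_0,\qquad \widetilde R_0(x,y)=R_0(x,y)-gE,\\
G(x,y)=\frac1{2\pi}\diag\big(-\log r,\ K_0(\sqrt{2\mu}\,r)\big).
\end{gather*}
The function $\ell$ is nonnegative and nonincreasing, it vanishes for $\lambda\ge1$, and $D^j\ell$ is bounded for each $j\ge1$. Moreover $|g|\approx\log(2+1/\lambda)$.

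\begin{lemma}\label{lem:free}
Let $r=|x-y|>0$.
\begin{enumerate}
\item[(i)] $[e^{-i\lambda r}R_0(x,y)]_\kappa\les(\kappa r)^{-1/2}$ for all $\kappa$.
\item[(ii)] $[\widetilde R_0(x,y)-G(x,y)]_\kappa\les\kappa^\nu\la r\ra^\nu$ for $\kappa\le2$.
\item[(iii)] $\|\im R_0(x,y)\|_\cA\les1$, and for every $d>0$,
\[
\|R_0(x,y)-\ell(\lambda d)E\|_\cA\les1+\log^-r+|\log(r/d)|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the upper entry. The first bound in \eqref{hankel} shows that the second holds for all $s>0$, and this is (i).

Next, \eqref{hankel} gives $|\varepsilon|+|D\varepsilon|\les\min(s^{1/2},s^{3/2})$ and $|D^2\varepsilon|\les s^{3/2}$ for all $s>0$. Hence $[\varepsilon(\lambda r)]_\kappa\les(\kappa r)^\nu$ by \eqref{interp}. The upper entry of $\widetilde R_0-G$ differs from $\varepsilon(\lambda r)$ by $\ell(\lambda)+\frac1{2\pi}\log\lambda$, which is smooth and vanishes for $\lambda\le\frac12$. This gives (ii).

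By \eqref{hankel} again, $h(s)-\ell(s)=e^{is}a(s)$ with $|D^ja(s)|\les(1+s)^{-1/2}$ for $j\le2$. Thus $\|h(\lambda r)-\ell(\lambda r)\|_\cA\les1$. Now (iii) follows, because $\ell$ is real and
\[
|D^j(\ell(\lambda r)-\ell(\lambda d))|\le|\log(r/d)|\,\sup|D^{j+1}\ell|.
\]

The lower entry is real. From \eqref{K0} and $D(K_0(\omega r))=\lambda^2\omega^{-2}(DK_0)(\omega r)$ we get, for $j=1,2$,
\[
|K_0(\omega r)|\les(1+\log^-(\omega r))e^{-\lambda r/2},\qquad
|D^j(K_0(\omega r))|\les\min(1,\lambda^2)e^{-\lambda r/2}.
\]
Since $\omega\ge\max(\lambda,\sqrt{2\mu})$, these bounds imply (i) and (iii). Integrating the second from $\lambda=0$ gives $K_0(\omega r)-K_0(\sqrt{2\mu}\,r)=O(\lambda^2)$, and (ii) follows.
\end{proof}

\section{Estimates for the Perturbed Resolvent}\label{sec:pert}

By A1), $V=-\sigma_3v^2$ with $v$ real, symmetric and nonnegative. By A3), $\la z\ra^\nu v\in L^2\cap L^\infty$. Therefore the functions
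\[
m_y(z)=|v(z)|\la z\ra^\nu\big(1+|z-y|^{-1/2}\big),\qquad k(z,y)=m_y(z)\la y\ra^\nu|v(y)|
\]
satisfy
\begin{equation}\label{mk}
\sup_y\|m_y\|_{L^2(\R^2)}<\infty,\qquad k\in L^2(\R^4).
\end{equation}

Let $P$ be the orthogonal projection in $L^2$ onto the first column of $v$, whose squared norm is $n=\int V_1$. Let $Q=I-P$ and $T=I-vGv$. The next definition is that of \cite{EG3}, modelled on \cite{JN}. It presupposes that $V\not\equiv0$, that is, $n>0$.

\begin{defin}\label{def:regular}
The threshold $\mu$ is regular if $QTQ$ is invertible on $QL^2$. By the symmetry in Section~\ref{sec:spec}, the condition at $-\mu$ is the same.
\end{defin}

For matrix-valued $L^2$ functions we use the matrix-valued bilinear pairing $(f_1,f_2)=\int f_1(z)^{\mathsf T}f_2(z)\,dz$. Operators act on them column by column. Set
\begin{align*}
M&=I-vR_0v, & u_y&=vR_0(\cdot,y), & p&=n^{-1}vE,\\
A&=I-v\widetilde R_0v, & \tilde u_y&=v\widetilde R_0(\cdot,y).
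\end{align*}
The operator $M$ is symmetric for this pairing. Since $v(z)Ev(z')$ is the kernel of $nP$,
\begin{equation}\label{split}
M=A-ngP,\qquad u_y=\tilde u_y+ngp,\qquad Pp=p,\qquad n(p,p)=E.
\end{equation}
We measure $u_y,\tilde u_y$ in $L^2$, and operators in the operator norm, which is at most the $L^2$ norm of the kernel. For $\kappa\le2$, Lemma~\ref{lem:free}(ii) and \eqref{mk} give
\begin{equation}\label{low}
\begin{gathered}
{[A-T]_\kappa}\les\kappa^\nu,\qquad[\tilde u_y-vG(\cdot,y)]_\kappa\les\kappa^\nu\la y\ra^\nu,\\
\|vG(\cdot,y)\|_{L^2}\les\sqrt{w(y)},
\end{gathered}
\end{equation}
the last bound because $|G(z,y)|\les1+|\log|z-y||$. In particular $[A]_\kappa\les1$ and $[\tilde u_y]_\kappa\les\la y\ra^\nu$.

For $\kappa\ge2$ we also use the unscaled norm $\{f\}_\kappa=\|f\|_{C^{1,\alpha}([\kappa/2,2\kappa])}$, which satisfies $\{f\}_\kappa\le[f]_\kappa\le\kappa^{1+\alpha}\{f\}_\kappa$. As $\{e^{i\lambda r}\}_\kappa\les\la r\ra^{1+\alpha}$, Lemma~\ref{lem:free}(i) gives $\{v(z)R_0(z,y)\}_\kappa\les\kappa^{-1/2}m_y(z)\la y\ra^\nu$. Hence
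\begin{equation}\label{high}
\{M-I\}_\kappa\les\kappa^{-1/2},\qquad\{u_y\}_\kappa\les\kappa^{-1/2}\la y\ra^\nu.
\end{equation}

Assumptions A4) and A5) enter the estimates only through the next lemma.

\begin{lemma}\label{lem:inv}
The inverse $B=M^{-1}$ exists for every $\lambda>0$, and $\sup_{\lambda>0}\|B\|<\infty$.
\end{lemma}

\begin{proof}
Large $\lambda$ are covered by \eqref{high}. For small $\lambda$, let $J=Q-(ng)^{-1}P$. By \eqref{split} and \eqref{low},
\[
JM=P+QA-(ng)^{-1}PA\longrightarrow P+QT\qquad\text{as }\lambda\to0.
\]
The limit is triangular on $PL^2\oplus QL^2$, with diagonal blocks $I$ and $QTQ$, so it is invertible by A5). Thus $B=(JM)^{-1}J$ is bounded near $0$.

Since $M-I$ is compact and continuous in $\lambda$, it remains to show that $M$ is injective for each $\lambda>0$. Suppose $M\phi=0$, and put $f=v\phi$ and $u=R_0f$, so that $\phi=vu$. Then $\int\bar f\cdot R_0f=\|\phi\|_{L^2}^2$ is real. Its imaginary part is a positive multiple of the integral of $|\hat f_1|^2$ over the circle $|\xi|=\lambda$, where $f_1$ is the first component of $f$. So $\hat f_1$ vanishes on that circle. By Cauchy--Schwarz, $\la z\ra^\nu f\in L^1$, so $\hat f_1$ is H\"older continuous of order $\nu>\frac12$. As $f\in L^2$ too, we obtain $\la\xi\ra^2\hat f_1/(|\xi|^2-\lambda^2)\in L^2$. Hence the first component of $u$ is in $H^2$, and the second clearly is. Finally $(\cH_0-\mu-\lambda^2)u=\sigma_3f=-Vu$. By A4), $u=0$, and so $\phi=0$.
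\end{proof}

By dominated convergence, $M$ and $u_y$ are the norm limits of their analogues at the energies $\mu+\lambda^2+i\epsilon$. Lemma~\ref{lem:inv} therefore lets us pass to the limit in the symmetric resolvent identity. So $R$ exists, $R=R_0+R_0vBvR_0$, and consequently
\begin{equation}\label{res}
R(x,y)=R_0(x,y)+(u_x,Bu_y),\qquad B=I+vRv.
\end{equation}
We now complete the square. For any scalars $\theta,\theta'$, the symmetry of $M$ gives
\begin{equation}\label{square}
\begin{split}
(u_x,Bu_y)={}&\big(u_x+\theta Mp,\,B(u_y+\theta'Mp)\big)\\
&-\theta(p,u_y)-\theta'(u_x,p)-\theta\theta'(p,Mp).
\end{split}
\end{equation}

\begin{prop}\label{prop:S}
Let $S(x,y)=(u_x,Bu_y)+gE$, so that $R=\widetilde R_0+S$. For all $\kappa$,
\begin{align}
[S(x,y)]_\kappa&\les\la\kappa\ra^\alpha\la x\ra^\nu\la y\ra^\nu,\label{S1}\\
{[\im S(x,y)]_\kappa}&\les\frac{\sqrt{w(x)w(y)}}{\log^2(2+1/\kappa)}+\kappa^\alpha\la x\ra^\nu\la y\ra^\nu.\label{S2}
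\end{align}
\end{prop}

\begin{proof}
Suppose that $M'$ is bounded in $C^{\alpha}$ on an interval. Then Lemma~\ref{lem:inv} and $B'=-BM'B$ show first that $B$ is Lipschitz, and then that $B$ is bounded in $C^{1,\alpha}$. For $\kappa\ge2$ this applies on $[\kappa/2,2\kappa]$, by \eqref{high}. For $\kappa\le2$ it applies to $M(\kappa\,\cdot)$ on $[\frac12,2]$, because $[A]_\kappa$, $Dg$ and $D^2g$ are bounded. Thus
\[
\{B\}_\kappa\les1\quad(\kappa\ge2),\qquad[B]_\kappa\les1\quad(\kappa\le2).
\]

Let $\kappa\ge2$. Then $g=c_0$, and \eqref{high} gives
\[
[(u_x,Bu_y)]_\kappa\le\kappa^{1+\alpha}\{(u_x,Bu_y)\}_\kappa\les\kappa^\alpha\la x\ra^\nu\la y\ra^\nu.
\]
This proves both claims.

Let $\kappa\le2$, and take $\theta=\theta'=1$ in \eqref{square}. By \eqref{split}, $u_y+Mp=\tilde u_y+Ap$, and the last three terms of \eqref{square} contain $-gE$, $-gE$ and $+gE$ respectively. So $g$ cancels from $S$:
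\begin{equation}\label{Sform}
S(x,y)=\big(\tilde u_x+Ap,\,B(\tilde u_y+Ap)\big)-(p,\tilde u_y)-(\tilde u_x,p)-(p,Ap).
\end{equation}
Now \eqref{S1} follows from \eqref{low}.

For \eqref{S2}, replace $\tilde u_x,\tilde u_y,A$ in \eqref{Sform} by $vG(\cdot,x),vG(\cdot,y),T$. By \eqref{low}, the error is $O(\kappa^\nu\la x\ra^\nu\la y\ra^\nu)$ in the norm $[\,\cdot\,]_\kappa$. Everything except $B$ is now real and independent of $\lambda$, and $\|vG(\cdot,y)+Tp\|_{L^2}\les\sqrt{w(y)}$. It therefore suffices to prove
\begin{equation}\label{imB}
[\im B]_\kappa\les\frac1{\log^2(2+1/\kappa)}.
\end{equation}
The identities $MB=BM=I$ read $ngPB=AB-I$ and $ngBP=BA-I$. Hence
\[
[PB]_\kappa+[BP]_\kappa\les[1/g]_\kappa\les\frac1{\log(2+1/\kappa)}.
\]
Since $\im g=\frac14$,
\[
\im B=-\overline B\,(\im M)\,B=\tfrac n4\,\overline{BP}\;PB-\overline B\,\im(A-T)\,B,
\]
and \eqref{imB} follows from these bounds and \eqref{low}.
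\end{proof}

\section{Proof of Theorem~\ref{thm:loc}}

The following lemma serves for both theorems. We use it with the geometric sums
\begin{equation}\label{sum}
\sum_\kappa\kappa^{2+\gamma}\la t\kappa^2\ra^{-1-\alpha}\les|t|^{-1-\gamma/2},\qquad \gamma\in\{0,\alpha\}.
\end{equation}

\begin{lemma}\label{lem:osc}
For $t\neq0$,
\[
N_t(f)\les\sum_\kappa\kappa^2\la t\kappa^2\ra^{-1-\alpha}[f]_\kappa
\qquad\text{and}\qquad N_t(f)\les|t|^{-1}\|f\|_\cA.
\]
\end{lemma}

\begin{proof}
Let $f=e^{i\rho\lambda}a(\lambda)$, and put $\tau=t\kappa^2$ and $b=\rho/(t\kappa)$. Then
\[
I_{t,\kappa}(f)=\kappa^2\int_{1/2}^2e^{i\tau(s^2+bs)}\psi(s)a(\kappa s)\,s\,ds.
\]
Suppose first that $|b|\notin[\frac12,8]$. On $[\frac12,2]$, the function $\varphi(s)=(s^2+bs)/(1+|b|)$ has $|\varphi'|\ge\frac13$, and it is bounded together with its derivatives, uniformly in $b$. Take $\varphi$ as the variable of integration. The integral becomes the Fourier transform, at a frequency of size at least $|\tau|$, of a function supported in a fixed interval with $C^{1,\alpha}(\R)$ norm $O([a]_\kappa)$. One integration by parts and a translation by half a period give
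\begin{equation}\label{nonstat}
|I_{t,\kappa}(f)|\les\kappa^2\la\tau\ra^{-1-\alpha}[a]_\kappa.
\end{equation}
When $\rho=0$ this holds for every $\kappa$, which proves the first claim.

There are at most five $\kappa$ with $|b|\in[\frac12,8]$, and for them $|\tau|\approx\kappa|\rho|$. Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St} states that $|\int e^{i\tau\Phi}q|\les|\tau|^{-1/2}(\sup|q|+\int|q'|)$ on an interval where the real phase $\Phi$ has $|\Phi''|\ge1$. Thus
\[
|I_{t,\kappa}(f)|\les\kappa^2|\tau|^{-1/2}[a]_\kappa\approx|t|^{-1}(\kappa|\rho|)^{1/2}[a]_\kappa.
\]
Together with \eqref{nonstat} and \eqref{sum}, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
With $r=|x-y|$, we have
\[
\im R(x,y)=\tfrac14\big(J_0(\lambda r)-1\big)E+\im S(x,y).
\]
In polar coordinates, \eqref{free} says that $I_t(J_0(\lambda r))=\frac i{2t}e^{-ir^2/4t}$ for every $r\ge0$. (Truncation at large $\lambda$ only convolves the bounded continuous kernel in \eqref{free} with an approximate identity.) So the first term contributes $O(r^2/t^2)$, which is acceptable.

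For the second term, considering $\kappa\le|t|^{-1/4}$ and $\kappa>|t|^{-1/4}$ separately in \eqref{S2} gives
\[
[\im S(x,y)]_\kappa\les\frac{\sqrt{w(x)w(y)}}{\log^2|t|}+|t|^{\alpha/4}\kappa^\alpha\la x\ra^\nu\la y\ra^\nu.
\]
The first bound of Lemma~\ref{lem:osc} and \eqref{sum} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:unif}}

By Fubini's theorem on each dyadic interval, $N_t(\int f_z\,dz)\le\int N_t(f_z)\,dz$. In view of Lemma~\ref{lem:osc}, it is enough to write $\im R(x,y)$ as a finite sum of integrals whose integrands have $\cA$-norms with integrable majorants, uniformly in $x$ and $y$.

For bounded $z$ and large $y$, the logarithmic part of $R_0(z,y)$ is about $\ell(\lambda\la y\ra)E$, which is only a fraction of $gE$. So we use that fraction as the coefficient in \eqref{square}. Let
\[
\theta_y(\lambda)=\frac{\ell(\lambda\la y\ra)}{1+\ell(\lambda)},\qquad F_y=u_y+\theta_yMp.
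\]
The function $\theta_y$ vanishes for $\lambda\ge1$, and it takes values in $[0,1]$ because $\ell$ is nonincreasing. By the quotient rule, $D\theta_y$ and $D^2\theta_y$ are bounded uniformly in $y$. Hence $\|\theta_y\|_\cA\les1$.

\begin{lemma}\label{lem:F}
For $z\ne y$, we have $\|F_y(z)\|_\cA\les m_y(z)$.
\end{lemma}

\begin{proof}
We have $(Mp)(z)=v(z)\big(n^{-1}E-gE-(\tilde u_z,p)\big)$ and $\theta_yg=\ell(\lambda\la y\ra)+(c_0-1)\theta_y$. Therefore
\[
F_y(z)=v(z)\big(R_0(z,y)-\ell(\lambda\la y\ra)E\big)
+\theta_yv(z)\big((n^{-1}+1-c_0)E-(\tilde u_z,p)\big).
\]
For the first term use Lemma~\ref{lem:free}(iii) with $d=\la y\ra$ and $r=|z-y|$. Since $\la z\ra^{-1}\les\la r\ra/\la y\ra\les\la z\ra$,
\[
1+\log^-r+|\log(r/\la y\ra)|\les1+\log^-r+\log\la z\ra\les\la z\ra^\nu(1+r^{-1/2}).
\]
The second term vanishes for $\lambda\ge1$, so its $\cA$-norm is $O(|v(z)|\la z\ra^\nu)$ by \eqref{low}.
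\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Take $\theta=\theta_x$ and $\theta'=\theta_y$ in \eqref{square}. These coefficients and $p$ are real, so \eqref{res} gives
\begin{align*}
\im R(x,y)={}&\im(F_x,BF_y)+\im R_0(x,y)\\
&-\theta_x(p,\im u_y)-\theta_y(\im u_x,p)-\theta_x\theta_y\big(p,(\im M)p\big).
\end{align*}
Recall that $\|\im R_0(z,z')\|_\cA\les1$. Up to the factors $\theta_x$ and $\theta_y$, the terms on the second line are integrals of this kernel against $vp\in L^1$ in one or both variables. By \eqref{alg}, all terms but the first therefore contribute $O(|t|^{-1})$.

For the first term, $B=I+vRv$ gives
\begin{equation}\label{last}
\begin{split}
(F_x,BF_y)={}&\int F_x(z)^{\mathsf T}F_y(z)\,dz\\
&+\iint F_x(z)^{\mathsf T}v(z)R(z,z')v(z')F_y(z')\,dz\,dz'.
\end{split}
\end{equation}
By Lemma~\ref{lem:F}, the first integrand has $\cA$-norm $O(m_x(z)m_y(z))$. We claim that the second has $\cA$-norm
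\begin{equation}\label{claim}
O\big(m_x(z)\,k(z,z')\,m_y(z')\big).
\end{equation}
To see this, write
\[
R=\big(\widetilde R_0+\chi(\lambda/2)S\big)+\big(1-\chi(\lambda/2)\big)S.
\]
By Lemma~\ref{lem:free}(iii) with $d=1$ and by \eqref{S1}, the first summand, evaluated at $(z,z')$, has $\cA$-norm
\[
O\big(|\log|z-z'||+\la z\ra^\nu\la z'\ra^\nu\big).
\]
Its contribution satisfies \eqref{claim} by \eqref{alg} and Lemma~\ref{lem:F}.

The second summand is supported in $\lambda\ge1$, where $F_x=u_x$ and $F_y=u_y$. Let $r=|z-x|$ and $r'=|z'-y|$. By Lemma~\ref{lem:free}(i) and \eqref{S1}, its contribution is $e^{i\lambda(r+r')}a(\lambda)$, where $[a]_\kappa=0$ for $\kappa<1$ and
\[
[a]_\kappa\les\kappa^{\alpha-1}(rr')^{-1/2}\,|v(z)|^2\la z\ra^\nu\,|v(z')|^2\la z'\ra^\nu\qquad(\kappa\ge1).
\]
For $\kappa\ge1$ we have $1+\kappa(r+r')\le\kappa(1+r)(1+r')$. Since $\alpha<\frac12$, it follows that
\[
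\big(1+\kappa(r+r')\big)^{1/2}\kappa^{\alpha-1}(rr')^{-1/2}\le\big(1+r^{-1/2}\big)\big(1+(r')^{-1/2}\big).
\]
This proves \eqref{claim}.

By Cauchy--Schwarz and \eqref{mk}, both majorants for \eqref{last} have integrals bounded uniformly in $x$ and $y$. Taking imaginary parts does not increase the $\cA$-norm, so $N_t(\im(F_x,BF_y))\les|t|^{-1}$.
\end{proof}

\end{document}
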